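\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{times,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{0.3em}{-.5em}%
  {$\bullet$ \ \normalfont\itshape}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Limiting absorption at the Landau levels]{A short proof of the limiting absorption principle for the magnetic Dirichlet Laplacian in a half-plane}
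\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet Laplacian with constant magnetic field in a half-plane. Popoff and Soccorsi proved a limiting absorption principle for this operator on any compact set of energies, Landau levels included. We give a short proof of their theorem which treats regular energies and thresholds together and uses no boundary theory of singular integrals. The derivative of the resolvent is estimated off the real axis and integrated along a parabola. The same argument reaches the endpoint H\"older exponent $s-1/2$ for weights of order $s\in(1/2,3/2)$. Finally, we show that the exponent zero, which the original statement allows, must be excluded at a threshold.
\end{abstract}

\maketitle \thispagestyle{empty}

\section{Introduction}

Let $\Omega:=\{(x,y)\in\R^2,\ x>0\}$. This article is concerned with the Dirichlet realization in $L^2(\Omega)$ of
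$$ H:=-\partial_x^2+(-i\partial_y-x)^2, $$
which describes a charged particle in a unit magnetic field, next to a straight hard wall. A Fourier transform along the wall reduces $H$ to a family of one-dimensional operators. Their $n$-th eigenvalue decreases to the Landau level $E_n:=2n-1$, $n\in\N^*$, and never reaches it. The spectrum of $H$ is $[E_1,+\infty)$, and the points of $\cT:=\{E_n,\ n\in\N^*\}$ are called its \emph{thresholds}.

The resolvent $R(z):=(H-z)^{-1}$ is analytic in the half-planes $\C^\pm:=\{z\in\C,\ \pm\Im z>0\}$, and its norm in $\cB(L^2(\Omega))$ blows up near the spectrum. A \emph{limiting absorption principle} (LAP) asserts that it nevertheless has boundary values in a weaker topology. These values enter Stone's formula and stationary scattering theory. The relevant topologies are built on the spaces $L^{2,s}(\Omega)$, with norm
$$ \|f\|_{L^{2,s}(\Omega)}:=\|(1+y^2)^{s/2}f\|_{L^2(\Omega)}. $$

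Away from thresholds there are several general routes to a LAP. We mention the method of Agmon \cite{Ag75}, its abstract form due to Ben-Artzi and Devinatz \cite{BD87}, and the Mourre theory of fibered operators \cite{GN98}. For $H$, positive commutator estimates between the Landau levels go back to De Bi\`evre and Pul\'e \cite{DP99}. Trace class boundary values off $\cT$ are studied in \cite{BM18}.

The LAP at the thresholds of $H$ is due to Popoff and Soccorsi \cite[Theorem 2.5]{PS16}. To a compact set $K\subset\C$ they attach a dense subspace $\cX_K^{s,\alpha}$ of $L^2(\Omega)$. They show that $R(z)$, acting from this space to its dual, is $\alpha$-H\"older continuous on $K\cap\overline{\C^\pm}$ when $s>1/2$ and $0<\alpha<\min(1,s-1/2)$. Their proof writes the contribution of each band as a Cauchy integral and cuts out a bounded interval. It then calls on the Plemelj-Privalov theorem \cite[\S 22]{Mu92}, including its clause on densities vanishing at an endpoint. This is carried out first without a threshold, then with one, and is finally extended to several. It is the only proof that we know of.

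We prove this result in Theorem \ref{T:main}, for all $0<\alpha<1$ and $s\geq\alpha+1/2$. Two observations shorten the argument. First, once each band is parametrized by the energy and continued by zero below its threshold, $\cX_K^{s,\alpha}$ is defined by H\"older continuity on the whole line. A threshold is then no longer an endpoint, and a single density accounts for all the bands and all the thresholds in $K$. Second, nothing has to be computed on the real axis. The identity $\int_\R(\lambda-z)^{-2}\rd\lambda=0$ bounds the derivative of the resolvent by $C|\Im z|^{\alpha-1}$, and the boundary values exist by uniform continuity. Thus principal values, jump formulas, the endpoint analysis and the distinction of cases all disappear. Beyond the spectral theorem, we use only the facts recalled in Subsection \ref{SS:fiber}, which are already needed to define $\cX_K^{s,\alpha}$.

The tools themselves are classical. Deducing a LAP from a H\"older continuous spectral density is the scheme of \cite{BD87}; see \cite{BU19} for its use across the thresholds of Dirac operators. Lemma \ref{L:trace} is a trace estimate of the kind used in \cite{Ag75}. Lemma \ref{L:cauchy} is Privalov's inequality in an open half-plane, and we prove it by the derivative method of Hardy and Littlewood \cite{HL32} (see also \cite[Theorem 5.1]{Du70}). Our contribution is to reduce the theorem of \cite{PS16} to these two elementary estimates, both of which are proved in full below.

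Finally, the statement in \cite{PS16} also allows $\alpha=0$, a value not covered by the Plemelj-Privalov theorem. Section \ref{S:zero} shows that this case is true when $K$ contains no threshold and false in general. That section plays no role in the proof of Theorem \ref{T:main}.

\subsection{Fiber decomposition of the model}
\label{SS:fiber}
We regard the partial Fourier transform
$$ \hat f(k):=(2\pi)^{-1/2}\int_\R e^{-iky}f(\cdot,y)\,\rd y $$
as a function of $k\in\R$ with values in $L^2(\R_+)$. It turns $H$ into the direct integral of the Dirichlet operators $\gh(k):=-\partial_x^2+(x-k)^2$ in $L^2(\R_+)$. These form an analytic family with compact resolvent and simple eigenvalues $\lambda_1(k)<\lambda_2(k)<\cdots$. Hence the functions $\lambda_n$ are real analytic, and we may fix an orthonormal basis of real eigenfunctions $u_n(k)\in L^2(\R_+)$ depending analytically on $k$, see \cite[Chap. VII, \S 3]{Ka76}. By \cite[Lemma 2.1]{DP99},
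$$ \lambda_n'<0\ \mbox{on}\ \R,\qquad \lim_{k\to-\infty}\lambda_n(k)=+\infty,\qquad \lim_{k\to+\infty}\lambda_n(k)=E_n. $$
Therefore $\lambda_n$ has a smooth inverse $k_n:(E_n,+\infty)\to\R$, and $k_n'<0$.

For $f\in L^2(\Omega)$ we write $f_n(k):=\langle\hat f(k),u_n(k)\rangle_{L^2(\R_+)}$, and we define a function on the whole real line by
$$
U_nf(\lambda):=\begin{cases}|k_n'(\lambda)|^{1/2}f_n(k_n(\lambda))&\mbox{if}\ \lambda>E_n,\\ 0&\mbox{if}\ \lambda\leq E_n.\end{cases}
$$
The change of variable $k=k_n(\lambda)$ gives, for $f,g\in L^2(\Omega)$ and any bounded Borel function $\varphi$,
\begin{equation}
\label{E:spectral}
\langle\varphi(H)f,g\rangle=\sum_{n\geq1}\int_\R\varphi(\lambda_n(k))f_n(k)\overline{g_n(k)}\,\rd k=\sum_{n\geq1}\int_\R\varphi\;U_nf\;\overline{U_ng}\,\rd\lambda .
\end{equation}

For $S\subset\R$ and $\alpha\in(0,1)$ we use the notation
$$ [\psi]_{\alpha,S}:=\sup_{t\neq t'\in S}\frac{|\psi(t)-\psi(t')|}{|t-t'|^\alpha},\qquad \|\psi\|_{\cC^{0,\alpha}(S)}:=\sup_S|\psi|+[\psi]_{\alpha,S}. $$
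This norm is submultiplicative. The letter $C$ stands for constants that do not depend on $f$, $g$, $z$ or $z'$.

\begin{lemma}
\label{L:trace}
Let $\alpha\in(0,1)$, $s\geq\alpha+1/2$ and $n\in\N^*$. If $S\subset\R$ is compact and $E_n\notin S$, then
$$ \forall f\in L^{2,s}(\Omega),\qquad \|U_nf\|_{\cC^{0,\alpha}(S)}\leq C\|f\|_{L^{2,s}(\Omega)}. $$
\end{lemma}

\begin{proof}
Assume that $\|f\|_{L^{2,s}(\Omega)}=1$. The Cauchy-Schwarz inequality in $y$ and the bound $(1+y^2)^{-s}\leq|y|^{-1-2\alpha}$ give
\begin{align*}
\|\hat f(k)\|_{L^2(\R_+)}^2&\leq\int_\R\frac{\rd y}{(1+y^2)^{s}},\\
\|\hat f(k+\tau)-\hat f(k)\|_{L^2(\R_+)}^2&\leq\int_\R\frac{|e^{-i\tau y}-1|^2}{|y|^{1+2\alpha}}\,\rd y=|\tau|^{2\alpha}\int_\R\frac{|e^{-iy}-1|^2}{|y|^{1+2\alpha}}\,\rd y .
\end{align*}
These integrals converge, so $\hat f$ is bounded and $\alpha$-H\"older continuous, uniformly in $f$. Choose a compact interval $J\subset(E_n,+\infty)$ containing $S\cap(E_n,+\infty)$. On $J$ we have
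$$ U_nf=\big\langle\hat f\circ k_n,\ |k_n'|^{1/2}\,u_n\circ k_n\big\rangle_{L^2(\R_+)}, $$
where $k_n$ and the second factor are smooth and independent of $f$. Hence $\|U_nf\|_{\cC^{0,\alpha}(J)}\leq C$. The rest of $S$ lies in $(-\infty,E_n]$, which is at positive distance from $J$, and there $U_nf=0$.
\end{proof}

\section{Limiting absorption principle}

By \eqref{E:spectral}, $\langle R(z)f,g\rangle$ is the Cauchy integral of the density $\sum_nU_nf\,\overline{U_ng}$. We first estimate such an integral when the density is H\"older continuous on all of $\R$. A cut-off will then bring us to that situation.

\subsection{Cauchy integrals off the real axis}

\begin{lemma}
\label{L:cauchy}
Let $\alpha\in(0,1)$, let $h\in\cC^{0,\alpha}(\R)$ have compact support, and put $r(z):=\int_\R\frac{h(\lambda)}{\lambda-z}\,\rd\lambda$. There is a constant $C_\alpha$, depending only on $\alpha$, such that
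$$ \forall z,z'\in\C^\pm,\qquad |r(z)-r(z')|\leq C_\alpha[h]_{\alpha,\R}\,|z-z'|^\alpha . $$
\end{lemma}

\begin{proof}
Let $a\in\R$ and $b\in\R\setminus\{0\}$. Since $\int_\R(t-ib)^{-2}\rd t=0$, we have
$$ |r'(a+ib)|=\left|\int_\R\frac{h(a+t)-h(a)}{(t-ib)^2}\,\rd t\right|\leq M|b|^{\alpha-1},\qquad M:=[h]_{\alpha,\R}\int_\R\frac{|t|^\alpha\,\rd t}{1+t^2}. $$
Set $\delta:=|z-z'|$, which we may assume positive, and join $z$ to $z'$ in $\C^\pm$ by the parabola
$$ \gamma(t):=(1-t)z+tz'\pm i\delta\,t(1-t),\qquad t\in[0,1]. $$
Then $|\gamma'(t)|\leq2\delta$ and $|\Im\gamma(t)|\geq\delta\,t(1-t)$, whence
$$ |r(z)-r(z')|\leq\int_0^1|r'(\gamma(t))|\,|\gamma'(t)|\,\rd t\leq2M\delta^\alpha\int_0^1\big(t(1-t)\big)^{\alpha-1}\rd t. $$
The integral defining $M$ converges because $\alpha<1$, and the last one because $\alpha>0$.
\end{proof}

\subsection{Limiting absorption principle outside and at the thresholds}
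Let $K\subset\C$ be a nonempty compact set. It contains finitely many thresholds, possibly none.

\paragraph{Absorption spaces.}
We set
\begin{gather*}
\cX_K^{s,\alpha}:=\{f\in L^{2,s}(\Omega),\ U_nf\in\cC^{0,\alpha}(\R)\ \mbox{whenever}\ E_n\in K\},\\
\|f\|_{\cX_K^{s,\alpha}}:=\|f\|_{L^{2,s}(\Omega)}+\sum_{n,\ E_n\in K}\|U_nf\|_{\cC^{0,\alpha}(\R)}.
\end{gather*}

This is the space of \cite{PS16}, with an equivalent norm. Indeed, the condition imposed there for each $E_n\in K$ is that the function
$$ |\lambda_n'\circ\lambda_n^{-1}|^{-1/2}\,f_n\circ\lambda_n^{-1}, $$
which equals $U_nf$ on $(E_n,+\infty)$, extend to an element of $\cC^{0,\alpha}([E_n,+\infty))$ vanishing at $E_n$. Continuing such a function by zero does not change its H\"older norm, so the condition reads $U_nf\in\cC^{0,\alpha}(\R)$. The norm of \cite{PS16} also contains the terms $\|U_nf\|_{L^2(\R)}$, which are at most $\|f\|_{L^2(\Omega)}$ by \eqref{E:spectral}.

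We denote by $(\cX_K^{s,\alpha})'$ the Banach space of continuous antilinear forms on $\cX_K^{s,\alpha}$. Any $T\in\cB(L^2(\Omega))$ acts from $\cX_K^{s,\alpha}$ to $(\cX_K^{s,\alpha})'$ through $f\mapsto\langle Tf,\cdot\rangle$. Its norm in $\cB(\cX_K^{s,\alpha},(\cX_K^{s,\alpha})')$ is the supremum of $|\langle Tf,g\rangle|$ over $f,g$ in the unit ball of $\cX_K^{s,\alpha}$.

\paragraph{Absorption in $K$.}
We can now state and prove the main result.

\begin{theorem}
\label{T:main}
Let $K\subset\C$ be compact, let $\alpha\in(0,1)$ and $s\geq\alpha+1/2$, and write $\cX:=\cX_K^{s,\alpha}$. For every $z\in K\cap\overline{\C^\pm}$ the limit
$$ R^\pm(z):=\lim_{\zeta\to z,\ \zeta\in\C^\pm}R(\zeta) $$
exists in the norm of $\cB(\cX,\cX')$. Moreover, there is $C=C(K,s,\alpha)$ such that
\begin{equation}
\label{E:main}
\forall z,z'\in K\cap\overline{\C^\pm},\qquad \|R^\pm(z)-R^\pm(z')\|_{\cB(\cX,\cX')}\leq C|z-z'|^\alpha .
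\end{equation}
\end{theorem}

\begin{proof}
Fix $d>0$ with $3d<\dist(K,\cT\setminus K)$, and let $S$ be the compact set $\{\lambda\in\R,\ \dist(\lambda,K)\leq3d\}$. Choose a Lipschitz function $\chi:\R\to[0,1]$ which vanishes outside $S$ and equals $1$ where $\dist(\lambda,K)\leq2d$. Let $f$ and $g$ lie in the unit ball of $\cX$, and put $\rho:=\sum_nU_nf\,\overline{U_ng}$.

On $S$, only the finitely many indices with $E_n<\sup S$ contribute to $\rho$. For each of them, either $E_n\in K$ or $E_n\notin S$. Thus $U_nf$ and $U_ng$ have norm at most $C$ in $\cC^{0,\alpha}(S)$, by the definition of $\cX$ in the first case and by Lemma \ref{L:trace} in the second. Hence $\|\rho\|_{\cC^{0,\alpha}(S)}\leq C$. For $\lambda\in S$ and $\lambda'\in\R$, the function $h:=\chi\rho$ satisfies
$$ h(\lambda)-h(\lambda')=(\chi(\lambda)-\chi(\lambda'))\rho(\lambda)+\chi(\lambda')(\rho(\lambda)-\rho(\lambda')), $$
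and the last term vanishes unless $\lambda'\in S$. As $h=0$ outside $S$, it follows that $[h]_{\alpha,\R}\leq C$. By \eqref{E:spectral}, the Cauchy integral of $h$ is $\langle R(z)\chi(H)f,g\rangle$, so Lemma \ref{L:cauchy} yields
\begin{equation}
\label{E:near}
\forall z,z'\in\C^\pm,\qquad |\langle(R(z)-R(z'))\chi(H)f,g\rangle|\leq C|z-z'|^\alpha .
\end{equation}

Now let $z$ and $z'$ belong to the bounded set $V^\pm:=\{\zeta\in\C^\pm,\ \dist(\zeta,K)<d\}$. Any real $\lambda$ with $\chi(\lambda)\neq1$ is at distance at least $d$ from both points. The spectral theorem therefore gives
\begin{equation}
\label{E:far}
\|(R(z)-R(z'))(1-\chi(H))\|_{\cB(L^2(\Omega))}\leq d^{-2}|z-z'|\leq C|z-z'|^\alpha .
\end{equation}

Adding \eqref{E:near} and \eqref{E:far} and taking the supremum over $f$ and $g$, we find that $R$ is $\alpha$-H\"older continuous from $V^\pm$ into the complete space $\cB(\cX,\cX')$. It thus extends continuously to $\overline{V^\pm}$, with the same H\"older constant. Since $\overline{V^\pm}$ contains a neighborhood of $K\cap\overline{\C^\pm}$ in $\overline{\C^\pm}$, both assertions follow.
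\end{proof}

\begin{remark}
\label{R:outside}
If $K\cap\cT=\emptyset$, then $\cX=L^{2,s}(\Omega)$ and $\cX'$ is identified with $L^{2,-s}(\Omega)$. The LAP outside the thresholds \cite[Proposition 2.2]{PS16} is therefore a special case of Theorem \ref{T:main}.
\end{remark}

\section{Absorption spaces of exponent zero}
\label{S:zero}

For $\alpha=0$ we read $\cC^{0,0}$ as the space of bounded continuous functions. If $K\cap\cT=\emptyset$ and $s>1/2$, the space $\cX_K^{s,\alpha}$ does not depend on $\alpha$. Theorem \ref{T:main}, applied with a small positive exponent, then shows that $R^\pm$ is bounded and continuous on $K\cap\overline{\C^\pm}$. So the case $\alpha=0$ holds outside the thresholds.

To see that it fails at a threshold, we use the following asymptotics from \cite[Theorem 1.4]{HPS16}:
\begin{equation}
\label{E:asymp}
\lambda_1(k)-E_1\sim\frac{2}{\sqrt\pi}\,k\,e^{-k^2},\qquad \lambda_1'(k)\sim-\frac{4}{\sqrt\pi}\,k^2e^{-k^2},\qquad k\to+\infty .
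\end{equation}

\begin{proposition}
Let $K:=\{z\in\C,\ |z-E_1|\leq1\}$. There is a function $f$, belonging to $\cX_K^{s,0}$ for every $s>1/2$, such that
$$ \lim_{\varepsilon\downarrow0}\Re\langle R(E_1+i\varepsilon)f,f\rangle=+\infty. $$
In particular $R$ is unbounded on $K\cap\C^+$ in $\cB(\cX_K^{s,0},(\cX_K^{s,0})')$.
\end{proposition}

\begin{proof}
By truncating the ground state of the harmonic oscillator, we get $L>0$ and a real function $v\in\cC_0^\infty(-L,L)$ with $\|v\|_{L^2(\R)}=1$ and $\int_\R(v'(t)^2+t^2v(t)^2)\,\rd t\leq2$. Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,L]$ and to $1$ on $[L+1,+\infty)$. We define $f$ by
$$ \hat f(k):=\eta(k)e^{-k^2/2}v_k,\qquad v_k(x):=v(x-k),\ x>0. $$
All the $k$-derivatives of $\hat f$ are square integrable, so $f\in L^{2,s}(\Omega)$ for every $s$.

For $k\geq L$, $v_k$ is a unit vector in the domain of $\gh(k)$. With $c:=|\langle v_k,u_1(k)\rangle|^2\leq1$, we have
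$$ 2\geq\langle\gh(k)v_k,v_k\rangle\geq E_1c+E_2(1-c)=3-2c, $$
so $c\geq1/2$. Consequently
\begin{equation}
\label{E:f1}
\forall k\geq L+1,\qquad \tfrac12e^{-k^2}\leq|f_1(k)|^2\leq e^{-k^2}.
\end{equation}

The function $U_1f$ vanishes outside $(E_1,\lambda_1(L))$ and is continuous away from $E_1$, by Lemma \ref{L:trace}. It is also continuous at $E_1$, because \eqref{E:asymp} and \eqref{E:f1} give
$$ |U_1f(\lambda_1(k))|^2=\frac{|f_1(k)|^2}{|\lambda_1'(k)|}=O(k^{-2}),\qquad k\to+\infty. $$
As $E_1$ is the only threshold in $K$, this shows that $f\in\cX_K^{s,0}$.

Finally, every band contributes a nonnegative term to $\Re\langle R(E_1+i\varepsilon)f,f\rangle$ in \eqref{E:spectral}. Keeping only the first one and using monotone convergence, we obtain
$$ \liminf_{\varepsilon\downarrow0}\Re\langle R(E_1+i\varepsilon)f,f\rangle\geq\int_\R\frac{|f_1(k)|^2}{\lambda_1(k)-E_1}\,\rd k. $$
By \eqref{E:asymp} and \eqref{E:f1}, the integrand is at least a positive multiple of $1/k$ for large $k$, so the integral diverges.
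\end{proof}

\end{document}
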